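\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{Universality of the Fractional Paraxial Limit\\ for Waves in Rough Random Media}
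\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a high frequency pulse that crosses a slab of random medium in the paraxial regime. Gomez and Pinaud derived a Schr\"odinger equation driven by a fractional noise of Hurst index $H>1/2$ for a particular class of band-limited media. We show that the limit is universal. If the rescaled medium converges in law to a noise and satisfies a moment bound with exponent $H\in(0,1)$ in depth and $s\geq0$ in the transverse variable, where $2H+s>1$, then the transmitted pulse converges to the solution of the paraxial equation driven by that noise. No stationarity, mixing or Gaussian structure is assumed. For $H>1/2$ no regularity of the medium is needed either, so that two-phase media and Hermite noises of every order are covered. The condition $2H+s>1$ is sharp: for every $H\leq1/2$ we construct a stationary medium with $2H+s=1$ for which the pulse has no limit. The proof works at complex frequencies, where the paraxial equation is parabolic, and returns to real frequencies by analyticity and a flux estimate.
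\end{abstract}

\section{Introduction}

A beam of light or sound that travels far through a weakly heterogeneous medium is commonly described by a Schr\"odinger equation, in which depth plays the role of time and the heterogeneities are replaced by a noise. This model rests on two approximations. The paraxial approximation discards the backscattered and evanescent waves, and the statistical approximation replaces the medium by its scaling limit. They hold in the same regime, and must therefore be justified together.

When correlations are short-range the noise is Brownian. The joint limit was obtained by Bailly, Clouet and Fouque \cite{BCF} for layered media and by Garnier and S{\o}lna \cite{GS} for media with transverse variations. The long-range case was treated by Gomez and Pinaud \cite{GP}. Their medium is a superposition of plane waves with bounded transverse wavenumbers, whose amplitudes are odd entire functions of a Gaussian field. They add a small absorption, compute all moments of a Born series, and obtain a fractional noise of index $H\in(1/2,1)$ which is conditionally Gaussian. The later works on long-range media that we know of either concern layered media \cite{G} or take the paraxial equation as their starting point \cite{BGS}.

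In one dimension much less structure is needed. Marty and S{\o}lna \cite{MS} showed that the pulse is then governed by the limit of the integrated medium, which may for instance be a Hermite process. Our aim is to prove a result of this generality in three dimensions, for every $H\in(0,1)$, and to determine how much transverse regularity it requires.

We use the scaling of \cite{GP} with background velocity one. The slab is $0<z<L$, the source lies in the plane $z=L_S<0$, the beam has width $\e$, and the wavelength is $\e^2$. With $\Delta$ the Laplacian in $x\in\R^2$, the field $P$ is the causal solution of
\begin{equation}\label{wave}
\partial_z^2P+\Delta P-\Big(1+\e^2\nu^\e\Big(z,\frac x\e\Big)\Big)\partial_t^2P=f_0\Big(\frac t{\e^2},\frac x\e\Big)\delta'(z-L_S).
\end{equation}
The main example is a fixed bounded random field $V$ with amplitude $\e^{1+H}$ and correlation length $\e$, that is
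\begin{equation}\label{fixed}
\nu^\e(z,x)=\e^{H-1}V(z/\e,x)\one_{(0,L)}(z).
\end{equation}
We are interested in the transmitted pulse and in the integrated medium,
\[
P^\e_L(t,x):=P(\e^2t+L-L_S,L,\e x),\qquad W^\e(z,x):=\int_0^z\nu^\e(y,x)\,dy .
\]
Under a moment bound, we prove that if $W^\e$ converges in law to some $W$, then $P^\e_L$ converges in law to the pulse described by
\begin{equation}\label{ito}
d\Psi=\frac i{2k}\Delta\Psi\,dz+\frac{ik}2\Psi\,dW(z,x),\qquad \Psi(L_S)=\frac12h,
\end{equation}
where $h$ is the component of the source at frequency $k$. The factor $1/2$ in front of the noise is present in the coupled-mode equations of \cite{GP}, although it is not displayed in their limiting equation.

Our method uses no series expansion. We take $\Im k>0$, which amounts to a Laplace transform in time and leaves the model unchanged. Equation \eqref{ito} is then parabolic, and the Helmholtz equation satisfies a coercive estimate that is uniform in $\e$. Several ingredients are borrowed. The estimate is of Agmon type \cite{A}. Removing the noise by a phase factor is the Doss--Sussmann device, applied to the fractional Schr\"odinger equation in \cite{Pi}. The choice of a phase that solves a linear equation, and the depth-dependent exponential weights, come from work on heat equations with rough potentials \cite{HPP,HL}.

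Section \ref{main} contains the assumptions and the results, and Section \ref{outline} reduces the proof to three propositions. The basic estimates are derived in Section \ref{est}, and the propositions are proved in Sections \ref{secbound}, \ref{seccomplex} and \ref{secred}. Section \ref{secthm} completes the proof of the main theorems. Section \ref{secex} treats the examples, and Section \ref{secsharp} the counterexample.

\section{Preliminaries and main results}\label{main}

The operators $\nabla$, $\dv$ and $\Delta$ act on $x$ only. We write $\jx=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for the norm of $L^2(\R^2)$, and $\|\cdot\|_p$ for that of $L^p(\Omega)$. Frequencies are denoted by $k=\omega+i\eta$, and $\check f(k)=(2\pi)^{-1}\int e^{ikt}f(t)dt$. A hat denotes the unitary Fourier transform in $x$, with dual variable $\kappa$.

\subsection{Assumptions}

\paragraph{The random field.} The fields $\nu^\e$ are real, jointly measurable, and vanish for $z\notin(0,L)$. We make three assumptions.
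\begin{itemize}
\item[(A1)] There are $C_0\geq1$ and $\beta\in(0,1)$ such that $|\nu^\e|\leq M_\e:=C_0\e^{\beta-1}$.
\item[(A2)] There are $H\in(0,1)$, $s\in[0,1]$ and $p$ with
\begin{equation}\label{threshold}
2H+s>1,\qquad p>\frac4{\min(1,2H+s-1)},
\end{equation}
such that $D=W^\e(z,\cdot)-W^\e(z',\cdot)$ satisfies, uniformly in $\e,z,z',x,x'$,
\begin{equation}\label{moments}
\|D(x)\|_p\leq C|z-z'|^H,\qquad \|D(x)-D(x')\|_p\leq C|z-z'|^H|x-x'|^s .
\end{equation}
\item[(A3)] There is a random distribution $\dot W$ such that $\langle\nu^\e,\phi\rangle$ converges in law to $\langle\dot W,\phi\rangle$ for every $\phi\in\calC_c^\infty(\R^3)$.
\end{itemize}
In the case \eqref{fixed}, (A1) holds with $\beta=H$. If moreover $H>1/2$, we may take $s=0$. Then (A2) only asks that $\|\int_z^{z+T}V(y,x)dy\|_p\leq CT^H$ for one $p>4/(2H-1)$.

\paragraph{The source term.} We assume that $f_0\in H^r(\R,L^2(\R^2))$ for an integer $r\geq3+3/\beta$, and that $f_0=0$ for $t<0$. We set
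\[
\eta_\e:=\e^{1-\beta/2}.
\]
A profile in $H^r(\R,L^2(\R^2))$ that does not vanish for $t<0$, such as the band-limited ones of \cite{GP}, has to be switched on. Everything below holds for such a profile if it is multiplied in \eqref{wave} by $\chi_0(\eta_\e t)$, where $t$ is its own time variable and $\chi_0$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Indeed, we only use that $e^{-\eta_\e t}$ times the profile tends to $f_0$ in $H^r(\R,L^2(\R^2))$.

\subsection{The limiting equation}

We call a distribution $\dot W$ \emph{admissible} if
\begin{equation}\label{adm}
\dot W=2\partial_zU+\dv F+Q,\qquad |U|+|Q|+|\nabla U|^2+|F|^2\leq\Lambda\jx ,
\end{equation}
for some constant $\Lambda$ and some real $U,F,Q$ that vanish for $z\notin[0,L+1]$, with $U$ continuous. Formally, $\Psi$ solves \eqref{ito} exactly when $v=e^{-ikU}\Psi$ solves
\begin{equation}\label{M0}
\calM_0v:=2ik\partial_zv+(\nabla+ik\nabla U)^2v+k^2(\dv F+Q)v=0 .
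\end{equation}
Here $(\dv F)v$ means $\dv(Fv)-F\cdot\nabla v$.

\begin{defi}\label{defsol}
Let $k\neq0$, $\eta\geq0$ and $h\in L^2(\R^2)$. A function $\Psi\in L^2((L_S,L+1),H^1(\R^2))$ is a solution of \eqref{ito} if $v=e^{-ikU}\Psi$ satisfies \eqref{M0} in the sense of distributions and $v(L_S)=h/2$.
\end{defi}

The equation makes $v$ continuous in $z$ with values in $L^2_{loc}$, so the initial condition is meaningful. The definition does not depend on the decomposition \eqref{adm}. To see this, let $(U',F',Q')$ be another one and put $Z=U-U'$. Then $2\partial_zZ=\dv(F'-F)+Q'-Q$ and $v'=e^{ikZ}v$. If $Z$ is smooth, the product rule turns the equation for $v$ into that for $v'$. In general we mollify $Z$, $F'-F$ and $Q'-Q$ and pass to the limit, the coefficients converging almost everywhere and locally boundedly.

For $\eta>0$ we write $T_kh:=\Psi(L)$. At a real frequency $\omega$ we define $T_\omega$ as the boundary value of $T_{\omega+i\eta}$; its existence is part of Theorem \ref{th2}. Some statements require the following regularity of the \emph{limit} noise.
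\begin{itemize}
\item[(R)] $\dot W=\partial_zW$, where $W=0$ for $z\leq0$, the derivatives $\partial_x^\alpha W$ with $|\alpha|\leq3$ are continuous, and the increments $\partial^\alpha_xW(z,x)-\partial_x^\alpha W(z',x)$ are bounded on the set $|z-z'|\leq1/\jx$.
\end{itemize}

\subsection{Main results}

The space $\calC^0(\R,L^2(\R^2))$ carries the topology of uniform convergence on bounded sets.

\begin{thm}[Convergence of the pulse]\label{th1}
Assume (A1)--(A3). Then $P_L^\e$ converges in law in $\calC^0(\R,L^2(\R^2))$ to
\[
p^0_L(t):=\int e^{-i\omega t}\,T_\omega\check f_0(\omega)\,d\omega .
\]
If (R) holds almost surely, then $\|p_L^0\|_{L^2(\R^3)}=\frac12\|f_0\|_{L^2(\R^3)}$, and $e^{-\eta_\e t}P_L^\e$ converges in law to $p^0_L$ in $\calC^0(\R,L^2(\R^2))\cap L^2(\R^3)$.
\end{thm}

\begin{thm}[Properties of the limiting equation]\label{th2}
Assume (A1)--(A3). With probability one, $\dot W$ is admissible and the following statements hold.
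\begin{enumerate}
\item For $\eta>0$ and $h\in\calC_c^\infty(\R^2)$, \eqref{ito} has a unique solution, and $T_kh$ is holomorphic in $k$. There are operators $T_\omega$ on $L^2(\R^2)$, of norm at most $1/2$, such that for each such $h$ and almost every $\omega$ we have $T_{\omega+i\eta}h\to T_\omega h$ in $L^2$ as $\eta\downarrow0$.
\item At a real frequency $\omega\neq0$, every solution $\Psi$ has constant $L^2$ norm, so there is at most one. If it exists and $h\in\calC_c^\infty(\R^2)$, then $T_{\omega+i\eta}h\to\Psi(L)$ in $L^2_{loc}$.
\item If (R) holds, a solution exists for all real $\omega\neq0$ and $h\in\calC_c^\infty(\R^2)$. For almost every $\omega$, $2T_\omega$ is then an isometry, and $T_\omega h=\Psi(L)$ for every solution with datum $h\in L^2(\R^2)$.
\end{enumerate}
\end{thm}

The noise of \cite{GP} satisfies (R). Their pathwise solution is a solution in our sense, as one sees by taking $U=W/2$ for $z\leq L$ and using the change of variables formula for Young integrals \cite{Z}. By item 3 the two constructions agree in their setting.

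We now give examples. Let $\fH\in(0,1)$, $H=1-\fH/2$, and let $n\geq1$ be an integer. Let $\calB(z,y)$, with $y$ in a Borel set $\calS\subset\R^2$, be a measurable centered Gaussian field of unit variance. We assume that its covariance has the form $c(z-z',y,y')$, is continuous, and satisfies
\[
|c(z,y,y')|\leq C|z|^{-\fH/n},\qquad \lim_{|z|\to\infty}|z|^{\fH/n}c(z,y,y')=R(y,y').
\]
Let $\Theta$ be a bounded Borel function whose Hermite coefficients $\Theta_l=\E[\Theta(X)H_l(X)]$, with $X$ standard normal, vanish for $0\leq l<n$. Let $\calG$ be the generalized Gaussian field with covariance $|z-z'|^{-\fH/n}R(y,y')$, and set
\[
Z(z,y):=\frac{\Theta_n}{n!}\int_0^z{:}\calG(z',y)^n{:}\,dz' .
\]
For fixed $y$ this is a multiple of a Hermite process of order $n$ and index $H$ \cite{DM,T}.

\begin{cor}[Hermite noises]\label{cor}
Assumptions (A1)--(A3) hold for \eqref{fixed} in the two cases below, with $W$ as indicated for $z\in[0,L]$.
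\begin{enumerate}
\item $\calS=\R^2$ and $V=\Theta(\calB)$. Then $W=Z$, and (R) holds if $R(y,y')=R_0(y-y')$ with $R_0\in\calC^8$.
\item $V(z,x)=\int_\calS e^{-iq\cdot x}\Theta(\calB(z,q))m(dq)$ is real, where $m$ is a random measure independent of $\calB$ with $|m|(\calS)\leq C$. Then $W(z,x)=\int_\calS e^{-iq\cdot x}Z(z,q)m(dq)$, and (R) holds if $\int|q|^3|m|(dq)<\infty$ almost surely.
\end{enumerate}
\end{cor}

The medium of \cite{GP} is the second case with $n=1$, $\calS$ bounded, and $\Theta$ odd and entire. The first case includes two-phase media, for which $\Theta$ takes two values. Section \ref{secex} also gives examples for every $H\leq1/2$. In that range the transverse regularity in (A2) cannot be lowered.

\begin{thm}[Sharpness]\label{th3}
Let $0<H\leq1/2$ and $s=1-2H$. There is a bounded, continuous, centered and stationary field $V$ such that \eqref{fixed} satisfies (A1), the bounds \eqref{moments} for every $p$, and (A3) with $\dot W=0$, but $P^\e_L$ does not converge in law for any source $f_0\neq0$.
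\end{thm}

We leave two questions open. We do not know whether the order $p$ in \eqref{threshold} can be lowered to $2$, or whether the limit conserves energy without a condition such as (R). Note also that our convergence in $L^2(\R^3)$, like that of \cite{GP}, concerns a field with a vanishing damping, ours being the stronger one. The first assertion of Theorem \ref{th1} concerns the undamped wave.

\section{Outline of the proof}\label{outline}

We take $\e$ so small that $\e^2M_\e\leq1/2$. For $\eta>0$, let $u(z,x)$ be the transform at frequency $k$ of $t\mapsto P(\e^2t+z-L_S,z,\e x)$. With $h=\check f_0(k)$, it solves
\begin{equation}\label{helm}
\calL_\e u:=\e^2\partial_z^2u+2ik\partial_zu+\Delta u+k^2\nu^\e u=\e^2e^{-ik(z-L_S)/\e^2}h\,\delta'(z-L_S).
\end{equation}
The operator $-(1+\e^2\nu^\e)^{-1}(\e^4\partial_z^2+\e^2\Delta)$ is self-adjoint and nonnegative in a weighted $L^2$ space, so $k^2$ lies in its resolvent set. Hence, for every $h\in L^2$, \eqref{helm} has a unique solution with $e^{ikz/\e^2}u\in L^2(\R^3)$. If $u_{in}$ is the solution for $\nu^\e=0$, then $e^{ikz/\e^2}(u-u_{in})\in H^2(\R^3)$. The operator $T^\e_kh:=u(L)$ is holomorphic in $k$, and
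\begin{equation}\label{repr}
e^{-\eta_\e t}P_L^\e(t)=\int e^{-i\omega t}\,T^\e_{\omega+i\eta_\e}\check f_0(\omega+i\eta_\e)\,d\omega .
\end{equation}
The first step is a deterministic bound on the line of integration. It controls the grazing and evanescent modes.

\begin{prop}[Uniform bound]\label{pbound}
Assume (A1) and let $k=\omega+i\eta_\e$. For small $\e$, the norm of $T^\e_k$ on $L^2(\R^2)$ is at most $C\langle\omega\rangle^{2+3/\beta}$. It is at most $\frac12+o(1)$ as $\e\to0$, uniformly for $|k|\leq\e^{-\beta}$.
\end{prop}

The second step, also deterministic, is the convergence at a fixed complex frequency. Put $\nabla_\e=(\e\partial_z,\nabla)$, $\mu_\e(x)=\min(\jx,M_\e^2)$ and $\mu_0(x)=\jx$. We say that a sequence of media obeying (A1) satisfies (D) if
\[
\nu^\e=2\partial_zU^\e+\dv F^\e+Q^\e,
\]
where $U^\e,F^\e,Q^\e$ are real and vanish for $z\notin[0,L+1]$, $U^\e$ is Lipschitz, and
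\begin{itemize}
\item[(D1)] $|U^\e|+|Q^\e|+|\nabla_\e U^\e|^2+|F^\e|^2\leq\Lambda\mu_\e$, with $\Lambda$ independent of $\e$;
\item[(D2)] $(U^\e,\nabla U^\e,\e\partial_zU^\e,F^\e,Q^\e)\to(U,\nabla U,0,F,Q)$ locally uniformly.
\end{itemize}
The limit $\dot W$ of $\nu^\e$ is then admissible.

\begin{prop}[Complex frequencies]\label{pcomplex}
Assume (D), and let $h\in\calC_c^\infty(\R^2)$ and $\eta>0$. Then \eqref{ito} has a unique solution and $T^\e_kh\to T_kh$ in $L^2(\R^2)$. For each $K\geq1$ there is a constant $C$ such that, for small $\e$ and $K^{-1}\leq|k|\leq K$,
\begin{equation}\label{Tbounds}
\|T_k^\e h\|\leq C/\eta,\qquad \|T_kh\|\leq\tfrac12\|e^{C\eta\jx}h\| .
\end{equation}
\end{prop}

Probability enters only in the third step.

\begin{prop}[Reduction to a pathwise statement]\label{pred}
Assume (A1)--(A3). Every sequence $\e\to0$ has a subsequence along which copies of the $\nu^\e$ and of $\dot W$ can be defined on one probability space so that, almost surely, (D) holds with limit $\dot W$.
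\end{prop}

Theorem \ref{th1} will follow by moving the contour in \eqref{repr} into the upper half-plane.

\section{Free propagation and weighted estimates}\label{est}

\paragraph{Free propagation.} Let $\zeta=\sqrt{k^2-\e^2|\kappa|^2}$ with $\Im\zeta>0$. Then $\Re\zeta\,\Im\zeta=\omega\eta$, so $\zeta$ and $k$ lie in the same closed quadrant. With $y=(\Im\zeta/\eta)^2$, taking the real part of $\zeta^2$ gives $\e^2|\kappa|^2=(y-1)(\omega^2/y+\eta^2)$. Hence $y\geq1$, and
\begin{equation}\label{zeta}
\Im\zeta\geq\eta\sqrt{1+\e^2|\kappa|^2/|k|^2},\qquad |\zeta|\Im\zeta\geq|k|\eta,\qquad |\zeta-k|=\frac{\e^2|\kappa|^2}{|\zeta+k|}\leq\frac{\e^2|\kappa|^2}{|k|}.
\end{equation}
For $z>L_S$ we have $\hat u_{in}=\frac12e^{i(\zeta-k)(z-L_S)/\e^2}\hat h$, and so $\|u_{in}(z)\|\leq\frac12\|h\|$.

To the right of the slab, $\hat u$ and $\hat u_{in}$ are multiples of $e^{i(\zeta-k)z/\e^2}$, which does not grow. To the left of the source they are multiples of $e^{-i(\zeta+k)z/\e^2}$, which decays at least like $e^{2\eta z/\e^2}$. Weights comparable to $e^{-\eta Bz}$ with $0<B<2/\e^2$ therefore cause no difficulty at infinity.

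\paragraph{The basic inequality.} Let $\e\geq0$ and $A=\nabla_\e U$, and drop the superscripts $\e$. We define
\[
\calM_\e v:=2ik\partial_zv+(\nabla_\e+ikA)^2v+k^2(\dv F+Q)v .
\]
For $\e>0$ and $\nu=2\partial_zU+\dv F+Q$, we have $\calL_\e(e^{ikU}v)=e^{ikU}\calM_\e v$. For $\e=0$ we recover \eqref{M0}.

\begin{lem}\label{lbasic}
Let $\eta>0$, let $\varphi$ be real and locally Lipschitz, and put $w=e^{2\eta\varphi}$ and
\[
\Xi:=Q-2\partial_z\varphi-2|A|^2-5|k|^2|F|^2-6|\nabla_\e\varphi|^2 .
\]
For $v\in H^1(\R^3)$ with compact support,
\begin{equation}\label{basic}
\eta\iint\Big(\frac12|\nabla_\e v|^2+|k|^2\Xi|v|^2\Big)w\leq\Im\iint(\calM_\e v)\,\overline{kv}\,w .
\end{equation}
If $\e=0$ and the integrals are restricted to $z_0<z<z_1$, the inequality holds with the term $|k|^2\big[\|e^{\eta\varphi}v\|^2\big]_{z_0}^{z_1}$ added on the left.
\end{lem}

\begin{proof}
We integrate by parts. The term $i|k|^2A\cdot(v\nabla_\e\bar v-\bar v\nabla_\e v)$ is real and drops out. Apart from the boundary term, the right side of \eqref{basic} equals $\eta$ times
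\[
\iint\Big(|\nabla_\e v|^2-2\Im(\overline{kv}\,\nabla_\e\varphi\cdot\nabla_\e v)+|k|^2\big(Q-2\partial_z\varphi-|A|^2-2A\cdot\nabla_\e\varphi\big)|v|^2\Big)w-|k|^2\iint F\cdot\nabla(|v|^2w).
\]
We have $|\nabla(|v|^2w)|\leq2(|v||\nabla v|+|k||\nabla\varphi||v|^2)w$. Young's inequality, with $\frac14|\nabla_\e v|^2$ spent on each of the two terms that are linear in $\nabla_\e v$, gives \eqref{basic}.
\end{proof}

Every term on the left of \eqref{basic} carries the same factor $\eta$. This is why the weights can be chosen uniformly up to the real axis.

\paragraph{Choice of the weights.} Assume (D1), and let $K^{-1}\leq|k|\leq K$ and $\eta>0$. Put $b=5K^2\Lambda+1$ and $B=6b^2(L+2)^2+1$. Let $a(z)$ equal $b$ for $z\geq L+1$, with $a'=-b\one_{[0,L+1]}$. For $\e\geq0$ we set
\[
\varphi_\e:=a(z)\mu_\e(x)-Bz,\qquad \varrho_\e:=1+\mu_\e(x)\one_{[0,L+1]}(z).
\]
We have $|\nabla\varphi_\e|\leq b(L+2)$. For small $\e$ we also have $6\e^2|\partial_z\varphi_\e|\leq1$, because $\e M_\e\to0$. It follows that
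\begin{equation}\label{Xi}
\Xi\geq\varrho_\e,\qquad |\nabla_\e\varphi_\e|^2\leq C\varrho_\e .
\end{equation}
We introduce the norms
\[
\|v\|_\e^2:=\iint\big(|\nabla_\e v|^2+\varrho_\e|v|^2\big)e^{2\eta\varphi_\e},\qquad
\|g\|_{\e,*}^2:=\inf\iint\big(|G_1|^2+\varrho_\e^{-1}|G_0|^2\big)e^{2\eta\varphi_\e},
\]
the infimum being over all representations $g=G_0+\nabla_\e\cdot G_1$.

\begin{lem}\label{lstab}
The following statements hold with constants that depend only on $K$, $\Lambda$ and $L$.
\begin{enumerate}
\item For small $\e>0$ and $\|v\|_\e<\infty$, we have $\|v\|_\e\leq C\eta^{-1}\|\calM_\e v\|_{\e,*}$.
\item The operator $\calM_0-2ik\partial_z$ is bounded from $\|\cdot\|_0$ to $\|\cdot\|_{0,*}$. If $\|v\|_0+\|\calM_0v\|_{0,*}$ is finite, then $v$ is a limit in this norm of functions in $\calC_c^\infty(\R^3)$.
\item With the norms restricted to $L_S<z<L+1$, and $\|v\|_0<\infty$,
\begin{equation}\label{ivp}
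\|e^{\eta\varphi_0}v(z)\|^2\leq\|e^{\eta\varphi_0}v(L_S)\|^2+C\eta^{-1}\|\calM_0v\|^2_{0,*}.
\end{equation}
\end{enumerate}
Items 2 and 3 remain true for the \emph{decaying weight}, obtained by replacing $a$ by $a-b(L+3)$.
\end{lem}

\begin{proof}
The boundedness in item 2 follows from $|\nabla U|^2+|F|^2+|Q|\leq\Lambda\varrho_0$. The graph norm is thus equivalent to $\|v\|_0+\|\partial_zv\|_{0,*}$, and for this norm truncation followed by mollification converges. The same approximation extends Lemma \ref{lbasic} to the functions in items 1 and 3.

By \eqref{Xi}, the left side of \eqref{basic} is at least $c\eta\|v\|_\e^2$ and the right side is at most $C\|\calM_\e v\|_{\e,*}\|v\|_\e$. This gives items 1 and 3. Finally, $a-b(L+3)$ has the same derivative as $a$ and takes its values in $[-b(L+2),-b]$, so \eqref{Xi} is unchanged.
\end{proof}

\section{Proof of Proposition \ref{pbound}}\label{secbound}

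We write $\eta=\eta_\e$ and $M=M_\e$. Note that $\eta M\to0$ and $\eta/\e^2\to\infty$.

\paragraph{Large frequencies.} The function $v=u-u_{in}$ solves $\calL_\e v=-k^2\nu^\e u_{in}$. We apply Lemma \ref{lbasic} with $U=0$, $F=0$, $Q=\nu^\e$ and $\varphi=-Mz$. Then $\Xi\geq M/2$, and $w$ is close to one on the slab. In $L^2(\R^3,w)$ we obtain
\[
\eta\big(\|\e\partial_zv\|_w^2+M|k|^2\|v\|_w^2\big)\leq CM|k|^3\|h\|\,\|v\|_w .
\]
Hence $\|v\|_w+\|\partial_zv\|_w\leq C\e^{-3}\langle\omega\rangle^2\|h\|$, and the same bound holds for $\|v(L)\|$. For $|k|>\e^{-\beta}$ this gives $\|T_k^\e\|\leq C\langle\omega\rangle^{2+3/\beta}$.

\paragraph{Frequencies $|k|\leq\e^{-\beta}$.} Let $S=\sup_{0\leq z\leq L}\|u(z)\|$, which is finite. The Green's function of $\calL_\e$ with $\nu^\e=0$ is $\hat G(z)=(2i\zeta)^{-1}e^{i(\zeta|z|-kz)/\e^2}$. For $0\leq z\leq L$ we split $u=u_++u_-$, where
\[
\hat u_+(z)=\hat u_{in}(z)-k^2\int_0^z\hat G(z-y)\widehat{\nu^\e u}(y)dy,\qquad
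\hat u_-(z)=-k^2\int_z^L\hat G(z-y)\widehat{\nu^\e u}(y)dy .
\]
By \eqref{zeta} we have $|\zeta|^{-1}\leq\min(1/\eta,\Im\zeta/(|k|\eta))$. For $c\in(0,1]$ this gives
\begin{equation}\label{kernel}
\int_0^\infty\sup_\kappa\frac{e^{-cy\Im\zeta}}{|\zeta|}dy\leq\int_0^\infty\min\Big(\frac1\eta,\frac{C_ce^{-c\eta y/2}}{|k|\eta y}\Big)dy\leq\frac{C_c}{|k|\eta}\log\Big(2+\frac{|k|}\eta\Big).
\end{equation}
The small parameter of the argument is
\[
\sigma:=|k|M\e^2\eta^{-1}\log(2+|k|/\eta)\leq C\e^{\beta/2}|\log\e| .
\]
Fix $\theta\in(0,1)$, and let $\Pi$ be the indicator function of $\{\e|\kappa|\leq\theta|k|\}$. Outside this set, \eqref{zeta} gives $\Im\zeta-\eta\geq c_\theta\Im\zeta$. From \eqref{kernel}, the bound $\Im\zeta\geq\eta$ and Minkowski's inequality, we get
\begin{equation}\label{small}
\|u_-\|+|k|^{-1}\|\zeta\hat u_-\|\leq C\sigma S,\qquad \|(1-\Pi)\hat u_+\|\leq C_\theta\sigma S+e^{-c_\theta\eta|L_S|/\e^2}\|h\| .
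\end{equation}

It remains to bound $\Pi\hat u_+$. For this we use the flux
\[
J(z):=\Im\int\bar k\,(\e^2\partial_zu+iku)\,\bar u\,dx .
\]
Equation \eqref{helm} yields
\[
J'=-\eta\int\big(|\nabla_\e u|^2+|k|^2\nu^\e|u|^2\big)dx\leq\eta M|k|^2S^2.
\]
Moreover $\e^2\partial_z\hat u+ik\hat u=i\zeta(\hat u_+-\hat u_-)$, so that by \eqref{small}
\[
\Big|J(z)-\int\Re(\bar k\zeta)|\hat u_+(z)|^2d\kappa\Big|\leq C\sigma|k|^2S^2 .
\]
The weight $\Re(\bar k\zeta)$ is nonnegative, and by \eqref{zeta} it is at least $(1-\theta^2)|k|^2$ on the support of $\Pi$. At $z=0$ we have $u_+=u_{in}$. With $y\geq1$ as in Section \ref{est}, and for small $\e$,
\[
\Re(\bar k\zeta)|\hat u_{in}(0)|^2\leq\tfrac14\big(\omega^2+\eta^2\sqrt y\big)e^{-2\eta(\sqrt y-1)|L_S|/\e^2}|\hat h|^2\leq\tfrac14|k|^2|\hat h|^2 .
\]
Consequently $(1-\theta^2)\|\Pi\hat u_+(z)\|^2\leq\frac14\|h\|^2+C(\sigma+\eta M)S^2$. Together with \eqref{small}, this gives
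\[
S\leq\tfrac12(1-\theta^2)^{-1/2}\|h\|+o(1)(S+\|h\|),
\]
uniformly in $k$, $h$ and the medium. We absorb the term in $S$, and let $\e\to0$ and then $\theta\to0$. \qed

\section{Proof of Proposition \ref{pcomplex}}\label{seccomplex}

\paragraph{Step 1: uniform bounds.} Let $\chi_S(z)$ be smooth, supported in $(L_S-1,0)$, and equal to one near $L_S$. Let $e_\e=1$ for $z>L_S$ and $e_\e=-e^{-2ik(z-L_S)/\e^2}$ for $z<L_S$. When applied to $\frac12e_\e h$, the operator $\e^2\partial_z^2+2ik\partial_z$ gives the right side of \eqref{helm}. Hence
\[
v^\e:=e^{-ikU^\e}\big(u-\tfrac12\chi_Se_\e h\big)
\]
has finite norm $\|v^\e\|_\e$ and solves $\calM_\e v^\e=g^\e$, where
\[
g^\e:=-\tfrac12\Big(\chi_Se_\e\Delta h+\big(\e^2\chi_S''e_\e+2\e^2\chi_S'e_\e'+2ik\chi_S'e_\e\big)h\Big).
\]
The $g^\e$ are uniformly bounded and have a fixed compact support. For fixed $k$ they converge in $L^2$ to $g^0=-\frac12\one_{z>L_S}(\chi_S\Delta h+2ik\chi_S'h)$. Lemma \ref{lstab} gives $\|v^\e\|_\e\leq C/\eta$.

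Since $|U^\e|\leq b\mu_\e$ and $|\nabla U^\e|^2\leq\Lambda\varrho_\e$, we have for any $v$, and also for $\e=0$,
\begin{equation}\label{back}
\|e^{ikU^\e}v\|_{L^2((L_S,L+1),H^1)}\leq C\|v\|_\e .
\end{equation}
For $z\geq L$ we have $\hat u(z)=e^{i(\zeta-k)(z-L)/\e^2}\hat u(L)$. The last bound in \eqref{zeta} therefore implies
\begin{equation}\label{trace}
|\hat u(L,\kappa)|^2\leq C(1+|\kappa|^2)\int_L^{L+1}|\hat u(z,\kappa)|^2dz .
\end{equation}
This proves the first bound in \eqref{Tbounds}.

\paragraph{Step 2: the limiting solution.} Fix $k$. Along a subsequence, $v^\e$ and $\nabla v^\e$ converge weakly in $L^2_{loc}$ to some $v$ and $\nabla v$, with $\|v\|_0<\infty$. The sequence $\e\partial_zv^\e$ is bounded in $L^2_{loc}$, so (D2) gives $\calM_0v=g^0$.

For $z<L_S$, $v$ solves $2ik\partial_zv+\Delta v=0$, whose forward flow is a contraction in $L^2$. Since $\|v\|_0<\infty$, we have $\liminf_{z\to-\infty}\|v(z)\|=0$, and thus $v=0$ for $z<L_S$. By \eqref{back}, the function
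\[
\Psi:=e^{ikU}v+\tfrac12\chi_Sh,\qquad z>L_S,
\]
is a solution of \eqref{ito}. Estimate \eqref{ivp}, applied to $e^{-ikU}\Psi$, gives the second bound in \eqref{Tbounds}.

For any solution $\Psi$ in the sense of Definition \ref{defsol}, $e^{-ikU}\Psi$ has finite norm for the decaying weight, because $b\geq\Lambda+1$. Estimate \eqref{ivp} with that weight gives uniqueness.

\paragraph{Step 3: strong convergence.} Given $\tau>0$, Lemma \ref{lstab} provides $v'\in\calC_c^\infty(\R^3)$ with
\[
\|v-v'\|_0+\|\calM_0v'-g^0\|_{0,*}\leq\tau .
\]
The distribution $\calM_0v'-g^0$ has compact support. Its representatives $G_0,G_1$ can thus be cut off to a compact set at the cost of a fixed constant, and on that set $\varphi_\e=\varphi_0$ and $\varrho_\e=\varrho_0$ for small $\e$. Hence $\limsup\|\calM_0v'-g^0\|_{\e,*}\leq C\tau$.

By (D2), $\|\calM_\e v'-\calM_0v'\|_{\e,*}\to0$. Item 1 of Lemma \ref{lstab} now gives $\limsup\|v^\e-v'\|_\e\leq C\tau/\eta$. Since $e^{ikU^\e}v'\to e^{ikU}v'$ in $L^2((L,L+1),H^1)$ and $\tau$ is arbitrary, \eqref{back} shows that $u\to\Psi$ in that space.

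\paragraph{Step 4: the trace.} By \eqref{trace} and Step 3, the integral of $|\hat u(L,\kappa)|^2$ over $|\kappa|>R$ tends to zero as $R\to\infty$, uniformly along the sequence. On $|\kappa|\leq R$, the exponent $i(\zeta-k)/\e^2$ converges uniformly to $-i|\kappa|^2/(2k)$. Step 3 then shows that $\hat u(L)\to\hat\Psi(L)$ in $L^2(|\kappa|\leq R)$. Thus $T^\e_kh\to T_kh$. \qed

\section{Proof of Proposition \ref{pred}}\label{secred}

\paragraph{The decomposition.} We define
\[
Y^\e(z):=\frac12\int_0^\infty e^{-\tau}e^{(\tau+\e^2)\Delta}\nu^\e(z-\tau)\,d\tau,\qquad
F_1^\e(z):=-\int_0^{\e^2}\nabla e^{\tau\Delta}\nu^\e(z)\,d\tau ,
\]
so that
\begin{equation}\label{heat}
\nu^\e=2(\partial_z-\Delta+1)Y^\e+\dv F_1^\e .
\end{equation}
The $L^1$ bounds on the derivatives of the heat kernel give
\begin{equation}\label{sup}
|Y^\e|+|\nabla Y^\e|\leq CM_\e,\qquad|\partial_zY^\e|\leq CM_\e|\log\e|,\qquad|F_1^\e|\leq C\e M_\e .
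\end{equation}
Let $\chi(z)$ be smooth, equal to $1$ for $z\leq L$ and to $0$ for $z\geq L+1$. Multiplying \eqref{heat} by $\chi$, we obtain the decomposition in (D) with
\[
U^\e=\chi Y^\e,\qquad F^\e=F_1^\e-2\chi\nabla Y^\e,\qquad Q^\e=2(\chi-\chi')Y^\e .
\]
Let $\calY$ be the separable Banach space of functions $Y$ on $[0,L+1]\times\R^2$ such that $Y(0)=0$, $Y$ and $\nabla Y$ are continuous, and $\jx^{-1/2}(|Y|+|\nabla Y|)$ tends to zero at infinity. Its norm is the supremum of this last quantity. By \eqref{sup}, condition (D) holds as soon as $Y^\e$ converges in $\calY$.

\paragraph{Tightness.} Put $D_\tau(z)=W^\e(z)-W^\e(z-\tau)$. An integration by parts gives
\[
Y^\e(z)=\frac12\int_0^\infty e^{-\tau}(1-\Delta)e^{(\tau+\e^2)\Delta}D_\tau(z)\,d\tau .
\]
For a random function $D(x)$, let $[D]$ be the least constant with $\|D(x)\|_p\leq[D]$ and $\|D(x)-D(x')\|_p\leq[D]|x-x'|^s$. Derivatives of the heat kernel have mean zero, so
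\[
\|\nabla^je^{(\tau+\e^2)\Delta}D(x)\|_p\leq C_j\big(1+\tau^{(s-j)/2}\big)[D],\qquad j\geq0 .
\]
By (A2), $[D_\tau(z)]\leq C\tau^H$ and $[D_\tau(z)-D_\tau(z')]\leq C\min(\tau,|z-z'|)^H$.

Choose $\theta$ with $4/p<\theta<\min(1,2H+s-1)$; then $\theta<2H$. Let $d=|z-z'|^{1/2}+|x-x'|\leq1$. We use the bounds above with $j\leq4$. The increments between $(z,x)$ and $(z',x')$ of the integrands defining $Y^\e$ and $\nabla Y^\e$ are bounded in $L^p(\Omega)$ by
\[
C\tau^{H+(s-3)/2}\big(d/\sqrt\tau\big)^\theta\quad\text{for }\tau\leq1,\qquad Ce^{-\tau}\tau^Hd^\theta\quad\text{for }\tau\geq1 .
\]
These bounds are integrable in $\tau$, because $\theta<2H+s-1$. So the increments of $(Y^\e,\nabla Y^\e)$ are $O(d^\theta)$ in $L^p(\Omega)$, and this pair vanishes at $z=0$.

Since $p\theta>4$, the anisotropic Kolmogorov criterion \cite[Theorem 1.4.1]{K} applies. On each set $[0,L+1]\times(j+[0,1]^2)$ with $j\in\mathbb Z^2$, some H\"older norm $X_j$ of $(Y^\e,\nabla Y^\e)$ satisfies $\E X_j^p\leq C$, uniformly in $j$ and $\e$. As $p>4$, we can choose $\alpha\in(2/p,1/2)$, and then $\E\sum_j\langle j\rangle^{-\alpha p}X_j^p\leq C$. By the Arzel\`a--Ascoli theorem, $(Y^\e)$ is tight in $\calY$.

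\paragraph{Conclusion.} Along a subsequence, the pair $(\e^2\nu^\e,Y^\e)$ converges in law in $L^1_{loc}\times\calY$ to a limit $(0,Y)$. By Skorokhod's theorem we may assume that the convergence is almost sure, and then (D) holds. By \eqref{heat} and (A3), the distribution $2(\partial_z-\Delta+1)Y$ has the law of $\dot W$ on $z<L+1$.

This distribution determines $Y$, by uniqueness for the heat equation in $\calY$. Countably many of its pairings with test functions therefore separate the points of $\calY$ and generate its Borel $\sigma$-algebra. Hence $Y$ is a measurable function of $\dot W$, and its law does not depend on the subsequence. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{secthm}

By Proposition \ref{pred}, it suffices to argue pathwise under (D).

\subsection{Proof of Theorem \ref{th2}}

\paragraph{Item 1.} Existence and uniqueness are in Proposition \ref{pcomplex}. The function $T_kh$ is holomorphic, as a locally bounded limit of holomorphic functions. By \eqref{Tbounds} it is bounded on $\{K^{-1}\leq|k|\leq K,\ \eta>0\}$. Fatou's theorem for functions with values in a Hilbert space gives strong boundary values almost everywhere, and by \eqref{Tbounds} they have norm at most $\frac12\|h\|$. We define $T_\omega$ on a countable dense set of $h$ and extend it by continuity. The second bound in \eqref{Tbounds}, applied to differences, shows that $T_\omega h$ is the boundary value for every $h\in\calC_c^\infty$.

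\paragraph{Item 2.} Let $\Psi$ be a solution at a real frequency $\omega$, let $v_\omega=e^{-i\omega U}\Psi$, and let $\phi\in\calC_c^\infty(\R^2)$ be real. Testing \eqref{M0} against $\bar v_\omega\phi$ gives
\[
\frac d{dz}\int\phi|\Psi|^2=\frac1\omega\int\nabla\phi\cdot\Im(\bar\Psi\nabla\Psi).
\]
Letting $\phi\to1$, we obtain the conservation of the norm.

Now let $v_k$ be the solution of \eqref{M0} at $k=\omega+i\eta$ with the same datum. We use the decaying weight. The coefficients of $(2ik)^{-1}\calM_0-\partial_z$ are Lipschitz in $k$, so at frequency $k$ we have $\|\calM_0(v_k-v_\omega)\|_{0,*}\leq C\eta\|v_\omega\|_0$. By \eqref{ivp},
\[
\|e^{\eta\varphi_0}(v_k-v_\omega)(L)\|^2\leq C\eta\|v_\omega\|_0^2\leq C\eta\iint\big(|\nabla\Psi|^2+\jx|\Psi|^2\big)e^{-2\eta\jx}.
\]
The right side tends to zero by dominated convergence. Hence $T_kh\to\Psi(L)$ in $L^2_{loc}$.

\paragraph{Item 3.} We mollify $W$ in $z$ on the scale $1/\jx$. Let $\rho\in\calC_c^\infty(0,1)$ have integral one, and set
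\[
\widetilde W(z,x)=\int\jx\rho\big(\jx(z-z')\big)W(z',x)dz',\qquad U=\tfrac12(W-\widetilde W),\qquad F=0,\qquad Q=\partial_z\widetilde W .
\]
Both $U$ and $Q$ are integrals of $W(z',x)-W(z,x)$ over $0\leq z-z'\leq1/\jx$. By (R), the derivatives $\partial^\alpha_xU$ with $|\alpha|\leq3$ are bounded, and $|Q|+|\nabla Q|\leq C\jx$. This is a decomposition of the form \eqref{adm}, for which \eqref{M0} reads
\[
\partial_zv=\Big(\frac i{2\omega}\Delta-\nabla U\cdot\nabla-\frac12\Delta U+\frac{i\omega}2\big(Q-|\nabla U|^2\big)\Big)v .
\]
The operator on the right is skew-symmetric. Its commutators with $x_j$ and $\partial_{x_j}$ are bounded from $\Sigma=\{v\in H^1:\ \jx v\in L^2\}$ to $L^2$.

Approximate $U$ and $Q$ by functions in $\calC_c^\infty$ that obey the same bounds up to a constant. The equation for $e^{i\omega U}v$ is then a Schr\"odinger equation with a real potential in $\calC_c^\infty$, so it has a solution in the Schwartz class. Gronwall's lemma bounds these solutions in $L^\infty((L_S,L+1),\Sigma)$, and any weak limit is a solution of the original problem. The other assertions follow from items 1 and 2 by density. \qed

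\subsection{Proof of Theorem \ref{th1}}

Let $\mathcal X=L^1(\langle\omega\rangle^{2+3/\beta}d\omega,L^2(\R^2))$. For $g\in\mathcal X$ we define
\[
I^\e g(t):=\int e^{-i\omega t}T^\e_{\omega+i\eta_\e}g(\omega)d\omega,\qquad Ig(t):=\int e^{-i\omega t}T_\omega g(\omega)d\omega .
\]
By Proposition \ref{pbound} and Theorem \ref{th2}, these maps are uniformly bounded from $\mathcal X$ to $L^\infty(\R,L^2)$. We claim that $I^\e g\to Ig$ locally uniformly in $t$. By density it suffices to consider
\[
g(\omega)=\one_{[\omega_1,\omega_2]}(\omega)\,\pi(\omega)\,h,
\]
where $0\notin[\omega_1,\omega_2]$, $h\in\calC_c^\infty$, and $\pi$ is a polynomial that vanishes at $\omega_1$ and $\omega_2$.

Let $\Gamma$ be the upper half-circle from $\omega_1$ to $\omega_2$. By Cauchy's theorem,
\[
I^\e g(t)=\int_\Gamma e^{-ikt}\pi(k)\,T^\e_{k+i\eta_\e}h\,dk .
\]
On $\Gamma$ we have $|\pi(k)|\leq C\Im k$, so the integrand is bounded by \eqref{Tbounds}. By Proposition \ref{pcomplex} and Vitali's theorem, $T^\e_{k+i\eta_\e}h\to T_kh$ at every interior point of $\Gamma$. The integral therefore converges to $\int_\Gamma e^{-ikt}\pi(k)T_kh\,dk$, locally uniformly in $t$. As $T_kh$ is bounded in the half-disc, this equals $Ig(t)$, and the claim is proved.

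Since $e^{-\eta_\e t}f_0\to f_0$ in $H^r(\R,L^2)$, we have $\check f_0(\cdot+i\eta_\e)\to\check f_0$ in $\mathcal X$. Formula \eqref{repr} now shows that $e^{-\eta_\e t}P^\e_L$, and hence $P^\e_L$, converges to $p_L^0$ in $\calC^0(\R,L^2)$.

Finally, \eqref{repr}, Plancherel's theorem and both bounds of Proposition \ref{pbound} give
\[
\limsup_{\e\to0}\|e^{-\eta_\e t}P^\e_L\|_{L^2(\R^3)}\leq\tfrac12\|f_0\|_{L^2(\R^3)}.
\]
So $e^{-\eta_\e t}P^\e_L$ converges weakly to $p^0_L$ in $L^2(\R^3)$. Under (R), $2T_\omega$ is an isometry and the right side equals $\|p_L^0\|_{L^2(\R^3)}$. The convergence is then strong. \qed

\section{Proof of Corollary \ref{cor} and further examples}\label{secex}

\paragraph{Moments.} Assumption (A1) is clear. We use the following inequality, which is proved in \cite[Sections 2.1 and 3]{CNN} from Meyer's inequalities. If $X$ is a stationary centered Gaussian process with unit variance and covariance $c_X$, and if $\Theta$ is bounded with $\Theta_l=0$ for $l<n$, then for all $p\geq2$
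\[
\Big\|\int_0^T\Theta(X(z))dz\Big\|_p^2\leq C_{p,n}\|\Theta\|_\infty^2\int_0^T\!\!\int_0^T|c_X(z-z')|^ndz\,dz' .
\]
For $X=\calB(\cdot,y)$ the right side is at most $CT^{2H}$. This gives (A2) with $s=0$ and any $p$. In the second case we first condition on $m$ and use Minkowski's inequality.

\paragraph{Convergence.} Conditioning on $m$ in the second case, it suffices to find the limit in law of
\[
\e^{H-1}\int_0^L\!\!\int_\calS\phi(z,y)\Theta(\calB(z/\e,y))\,\lambda(dy)\,dz
\]
for a bounded function $\phi$ and a finite measure $\lambda$. This is a non-central limit theorem of the type of \cite{DM,T}, and we give the short argument.

Let $\calG^\e=\e^{-\fH/(2n)}\calB(z/\e,y)$. Its covariance $c^\e$ is dominated by $C|z|^{-\fH/n}$, so it converges to the covariance of $\calG$ in $L^n_{loc}(dz\otimes\lambda\otimes\lambda)$. The Hermite components of order greater than $n$ have total variance at most a constant times the integral of $|c^\e|^n|c(\cdot/\e)|$, which tends to zero. What remains is $\frac{\Theta_n}{n!}\iint\phi\,{:}(\calG^\e)^n{:}$.

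Now mollify $\calG^\e$ in $z$ on a scale $\tau$. The mean square error is a combination of integrals of the $n$-th powers of $c^\e$ and of its mollifications. It therefore tends to zero when $\e\to0$ and then $\tau\to0$. The same computation defines ${:}\calG^n{:}$.

For fixed $\tau$, the mollified fields have bounded and pointwise convergent covariances, so their finite-dimensional laws converge. The integral can be replaced by an average over $N$ independent sample points, with an error $O(N^{-1/2})$ in $L^2$ uniformly in $\e$. It thus converges in law as well. This proves (A3).

\paragraph{Condition (R).} The covariance of $Z(z,\cdot)-Z(z',\cdot)$ is a constant times $|z-z'|^{2H}R(y,y')^n$, and all $L^p$ norms are equivalent on a Wiener chaos.

In the first case, the derivatives of order at most four of this increment are $O(|z-z'|^H)$ in every $L^p(\Omega)$. By Sobolev's embedding and Kolmogorov's criterion, the $\calC^{1/4}([0,L],\calC^3)$ norm of $W$ on a unit square has moments of all orders, uniformly in the square. Summing over squares, we see that this norm is almost surely $O(\jx^{1/4})$, which implies (R).

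In the second case, the $\calC^3_b(\R^2)$ norm of the increment of $W$ is at most a constant times $\int\langle q\rangle^3|Z(z,q)-Z(z',q)|\,|m|(dq)$. We apply Kolmogorov's criterion conditionally on $m$. \qed

\paragraph{Examples with $H\leq1/2$.} Let $\xi_j(x)$, $j\in\mathbb Z$, be independent copies of a centered field that is bounded by one and $1$-Lipschitz. Put $a_j=(j+1)^{H-1/2}$ for $j\geq0$ and $a_j=0$ for $j<0$, and consider
\[
V(z,x)=\sum_{j\geq0}(a_j-a_{j-1})\,\xi_{\lfloor z\rfloor-j}(x).
\]
This field is bounded. We have $\sum_{i=1}^NV(i,\cdot)=\sum_l(a_{N-l}-a_{-l})\xi_l$, and the coefficients are bounded with sum of squares $O(N^{2H})$. Hoeffding's inequality gives (A2) with $s=1$ and any $p$. Lindeberg's theorem gives (A3), and $W$ is a fractional Brownian field of index $H$, in its moving average representation. Theorem \ref{th1} is thus nontrivial for every $H\in(0,1)$.

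\section{Proof of Theorem \ref{th3}}\label{secsharp}

The medium is a lacunary sum of gratings. At a suitable scale, one of them produces an effective potential, by the classical mechanism of two-scale homogenization \cite{BLP}.

\paragraph{Construction.} Let the $\theta_j$ be independent and uniform on $[0,2\pi]$, and set
\[
V(z,x)=\sum_{j\geq1}b_j\cos(\lambda_jz+N_jx_1+\theta_j),\qquad N_j=2^j,\qquad b_j=\lambda_j^{1-H}N_j^{-s},\qquad \e_j=\frac{\lambda_j}{N_j^2}.
\]
We take $\lambda_1=1$ and proceed by induction. Given $\lambda_1,\dots,\lambda_j$, we choose $\e_j'\leq\e_j$ and then $\lambda_{j+1}\leq\min(\lambda_j/2,\e_j')$ so that
\begin{equation}\label{lacunary}
(\e_j')^H\sum_{i\leq j}\frac{b_iN_i}{\lambda_i}\leq\frac1j,\qquad \Big(\frac{\lambda_{j+1}}{\e_j'}\Big)^{1-H}\leq\frac1j .
\end{equation}
The field $V$ is bounded, continuous, centered and stationary. The bounds \eqref{moments} hold for every realization, since $\sum_j\lambda_j^{1-H}\min(T,\lambda_j^{-1})\leq CT^H$. The contribution of the $j$-th term to $W^\e$ is bounded uniformly in $j$ and $\e$, and tends to zero with $\e$. Against a test function it is $O(N_j^{-1})$, by an integration by parts in $x_1$. So (A3) holds with $\dot W=0$.

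For $\e=\e'_j$, we use the terms $i\leq j$ of $W^\e/2$, multiplied by $\chi$, as $U^\e$, and put the rest into $Q^\e$. By \eqref{lacunary}, (D) holds with limit zero. Hence $P^\e_L$ converges along $(\e'_j)$ to the free paraxial pulse. We denote the corresponding operator by $T_k^{\rm free}$.

\paragraph{The sequence $\e=\e_j$.} Write $N=N_j$ and $\vartheta=N^2z+Nx_1+\theta_j$. Since $s=1-2H$, we have $\e_j^{H-1}b_j=N$. Treating the terms $i\neq j$ as before, we find
\[
\nu^\e=\one_{(0,L)}N\cos\vartheta+2\partial_zU^\e+Q^\e,
\]
where $U^\e$, $\nabla_\e U^\e$ and $Q^\e$ tend to zero uniformly. As $N\cos\vartheta=\partial_{x_1}\sin\vartheta$, condition (D1) holds. So do Lemma \ref{lstab} and Steps 1 and 4 of Section \ref{seccomplex}, which do not use (D2).

Let $\chi_j(z)$ be a smooth cutoff supported in $[0,L]$, equal to one on $[1/N,L-1/N]$, with $|\chi_j'|\leq CN$. For fixed $k$ with $\eta>0$, we introduce the corrector
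\[
\gamma:=\frac{k^2\chi_j}{2N}\Big(\frac{e^{i\vartheta}}{1+2k}+\frac{e^{-i\vartheta}}{1-2k}\Big).
\]
It is $O(1/N)$, its gradient $\nabla\gamma$ is bounded, and $\e\partial_z\gamma\to0$. A direct computation gives
\[
(2ik\partial_z+\Delta)\gamma=-k^2\chi_jN\cos\vartheta+O(|\chi_j'|/N),\qquad
k^2\gamma N\cos\vartheta=\chi_j\big(c_0(k)+c_+e^{2i\vartheta}+c_-e^{-2i\vartheta}\big),
\]
where $c_0(k)=k^4/(2-8k^2)$ and $c_\pm$ depend only on $k$.

Let $v'\in\calC_c^\infty(\R^3)$. In $\calM_\e((1+\gamma)v')$, the terms of order one that contain $e^{\pm i\vartheta}$ or $e^{\pm2i\vartheta}$ are $O(1/N)$ in $\|\cdot\|_{\e,*}$, as we see by writing the exponential as an $x_1$-derivative. For the same reason, the term $(\one_{(0,L)}-\chi_j)N\cos\vartheta\,v'$ is $O(N^{-1/2})$. Therefore
\[
\big\|\calM_\e\big((1+\gamma)v'\big)-\big(2ik\partial_z+\Delta+c_0(k)\one_{(0,L)}\big)v'\big\|_{\e,*}\to0 .
\]
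The limiting operator differs from the free one by a potential that depends on $z$ only. Its solution is the free solution times the bounded factor $\exp\big(\frac{ic_0(k)}{2k}\int_0^z\one_{(0,L)}\big)$. We repeat Step 3 of Section \ref{seccomplex} with this solution, and with $(1+\gamma)v'$ in place of $v'$. Since $\gamma=0$ for $z\geq L$, Step 4 gives
\[
T_k^{\e_j}h\to\exp\Big(\frac{ik^3L}{4-16k^2}\Big)T^{\rm free}_kh .
\]
The contour argument of Section \ref{secthm} applies to intervals that avoid $0$ and $\pm1/2$. Hence $P^\e_L$ converges along $(\e_j)$ to
\[
\int e^{-i\omega t}\exp\Big(\frac{i\omega^3L}{4-16\omega^2}\Big)T_\omega^{\rm free}\check f_0(\omega)\,d\omega .
\]
The phase factor differs from one for almost every $\omega$, and $2T^{\rm free}_\omega$ is unitary. For $f_0\neq0$, the two subsequences therefore have different deterministic limits. \qed

\end{document}
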